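\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Le}{\mathrm{Leb}}
\newcommand{\re}{\operatorname{Re}}

\title[Synchronisation for arbitrary coupling strength]{Synchronisation and entry times for coupled map lattices at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We consider $n$ expanding circle maps with a mean field coupling of Kuramoto type and determine how typical orbits approach the diagonal for every value of the coupling constant. The local map may be any expanding map that is not smoothly conjugate to a linear one, provided the coupling falls off fast enough away from the diagonal. For two or three maps of large degree it may be the plain sine coupling. We prove that there is a sharp synchronisation transition. Below the critical coupling there is a unique absolutely continuous invariant probability measure, at the critical coupling there is an infinite one, and above it almost every orbit synchronises. In the whole subcritical range the entry times to the diagonal are in the limit compound Poisson distributed, with explicit parameters. At the threshold we obtain the critical exponents, a universal law for the cluster sizes and the $-3/2$ law of on-off intermittency.
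\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The visits of a chaotic orbit to a small set are well understood when the dynamics is uniformly hyperbolic. Pitskel~\cite{Pit91} and Hirata~\cite{Hir93} found the Poisson law at typical points, while at periodic points the visits come in geometrically distributed clusters~\cite{HV09}. Haydn and Vaienti~\cite{HV20} replaced the point by an arbitrary null set and obtained compound Poisson limits. Their principal application is synchronisation, where the null set is the diagonal of a lattice of coupled expanding maps. This problem goes back to Coelho and Collet~\cite{CC94} for two uncoupled maps, and was studied for coupled maps in~\cite{KL09,FGGV18}. In all these papers the lattice is uniformly expanding and its invariant density is bounded. The coupling is thus too weak to bring about lasting synchronisation.

What should happen for stronger coupling has been described in the physics literature since the work of Fujisaka and Yamada~\cite{FY85}. The lattice should synchronise once the Lyapunov exponent transversal to the diagonal becomes negative. Shortly before that, the logarithm of the distance to the diagonal should behave like a random walk with a small drift. This predicts an invariant density with a power singularity on the diagonal~\cite{PG91}, and long, nearly synchronised {\em laminar phases} whose lengths follow a power law with exponent $-3/2$~\cite{HPH94}. The phenomenon is called on-off intermittency~\cite{PST93}.

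The rigorous results known to us are of three kinds. First, there is a local theory~\cite{AKYY92,ABS96}, which shows for instance that a negative transversal exponent produces a basin of positive measure. Second, the transition has been located for coupled tent maps and related piecewise linear maps~\cite{KKN92,LLWY17,ZW25}. When the slope has constant modulus the transversal multiplier does not fluctuate, and the lattice stays uniformly expanding up to the threshold. Third, fluctuating multipliers have been treated when they come from an external drive: for stochastic flows by Baxendale and Stroock~\cite{BS88}, for skew products in~\cite{HR20}, and for the two-point motion of random circle maps by Goverse, Homburg and Lamb~\cite{GHL25}. The last paper is the closest to ours. It proves a trichotomy according to the sign of the exponent, and it relies on absolutely continuous noise.

Here we establish the predicted picture for a class of deterministic lattices of mutually coupled nonlinear maps, for all values of the coupling constant. To our knowledge this is the first such result. We prove that the transition is global and occurs exactly where the transversal exponent vanishes (Theorem~\ref{thm1}). We find the limiting entry times distribution for the diagonal in the entire range below the threshold (Theorem~\ref{thm2}). The formula of~\cite{HV20} is recovered for weak coupling. Beyond a second, smaller critical value the density is unbounded, and the limiting law no longer depends on the number of sites. Finally we derive the scaling laws at the threshold (Theorem~\ref{thm3}).

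The difficulty is that near the threshold the diagonal contains periodic orbits which attract in all transversal directions. No iterate of the map is expanding, and there is neither noise nor a driving system to provide regularity. Our main tool is a pointwise Lasota--Yorke inequality, with a weight that blows up on the diagonal, in which the transversal contraction is averaged over the inverse branches. Its contraction factor tends to $1$ at the diagonal, but slowly enough for the inequality to remain useful at and beyond the threshold. Several other ideas are borrowed. Eigenfunctions of a tilted operator times powers of the distance serve as comparison functions, as in~\cite{BS88,GHL25}. The tail exponent and the cluster law are analogues of those for random difference equations~\cite{Kes73,Gol91,HRRV89}. The renewal argument with complex transfer operators follows Lalley~\cite{Lal89}.

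Section~\ref{compound} fixes the notation for compound Poisson laws, and Section~\ref{results} contains the assumptions and the results. Section~\ref{coupling} collects the estimates on the coupling, from which the Lasota--Yorke inequality is derived in Section~\ref{LY}. The three theorems are proved in Sections~\ref{proof1}, \ref{proof2} and~\ref{proof3}. Section~\ref{examples} gives two examples.

\section{Compound Poisson distribution}\label{compound}

Let $s>0$ and let $(\lambda_\ell)_{\ell\ge1}$ be a probability vector. Take a Poisson number, with mean $s$, of independent clusters, each of which has size $\ell$ with probability $\lambda_\ell$. The law of the total size is the compound Poisson distribution with parameters $s\lambda_\ell$. Its generating function is $\exp(-s(1-\sum_\ell\lambda_\ell z^\ell))$.

If $\alpha_1\ge\alpha_2\ge\cdots$ is a probability vector, then so is
\begin{equation}\label{lambda}
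\lambda_\ell=\frac{\alpha_\ell-\alpha_{\ell+1}}{\alpha_1},
\qquad\text{and}\qquad
\alpha_1\Bigl(1-\sum_\ell\lambda_\ell z^\ell\Bigr)=(1-z)\sum_\ell\alpha_\ell z^{\ell-1}.
\end{equation}
As in~\cite{HV20}, $\alpha_\ell$ will be the probability that a given visit is followed by exactly $\ell-1$ further visits in the same cluster. The number $\alpha_1$ is the extremal index.

\section{Assumptions and main results}\label{results}

\subsection{The lattice and the counting function}
Let $\TT=\mathbb{R}/2\pi\mathbb{Z}$ and let $T:\TT\to\TT$ be a $C^2$ map of degree $a$ with $T'>1$. Let $n\ge2$, $m=n-1$ and $M=\TT^n$, and let $\bT=T\times\dots\times T$ be the uncoupled map on $M$. Lebesgue measure on $\TT$ and on $M$ is normalised, and it is meant whenever no measure is indicated. Let $R(y)=|\frac1n\sum_je^{iy_j}|$ be the order parameter. For a coupling constant $\gamma\in[0,1)$ and an integer $q\ge1$ the coupled map is
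\begin{equation}\label{model}
F=\bT\circ\Phi,\qquad
\Phi(y)_i=y_i+\gamma\,R(y)^{2q-2}\,\frac1n\sum_{j=1}^n\sin(y_j-y_i).
\end{equation}
For $q=1$ this is the Kuramoto coupling. For $q>1$ its strength depends on the order parameter, as in~\cite{FPW07}. To first order at the diagonal $\Delta=\{y_1=\dots=y_n\}$ it is the coupling $y_i\mapsto(1-\gamma)y_i+\frac\gamma n\sum_jy_j$ of~\cite{FGGV18,HV20}.

We use the scalar product $\langle v,v'\rangle=\frac1n\sum_iv_iv_i'$ and write $d=d(y)$ for the distance from $y$ to $\Delta$. Points near $\Delta$ are written $y=(x,v)$, which means that $y_i=x+v_i$ with $x\in\TT$ and $v\in V=\{\sum_iv_i=0\}$. Then $d=|v|$. Given an invariant probability measure $\mu$, we put $U_\rho=\{d<\rho\}$ and
$$
\xi^t_\rho=\sum_{k=0}^{\lfloor t/\mu(U_\rho)\rfloor}\ind_{U_\rho}\circ F^k .
$$

\subsection{The transversal pressure}
At $(x,0)\in\Delta$ the derivative of $F$ multiplies $V$ by $e^{\psi(x)}$, where
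$$
\psi=\log\bigl((1-\gamma)T'\bigr).
$$
Put $\psi_k=\sum_{j=0}^{k-1}\psi\circ T^j$ and
$$
\cL_sf(x)=\sum_{Tz=x}\frac{e^{-s\psi(z)}}{T'(z)}f(z).
$$
We use the following standard facts~\cite{PP90,Bal00}. For real $s$ the operator $\cL_s$, acting on H\"older or Lipschitz functions, has a simple leading eigenvalue $e^{P(s)}$ and a spectral gap. The eigenfunction $e_s$ is positive, and we normalise it by $\int e_s=1$. The eigenfunctional is a positive measure of full support. These objects are analytic in $s$. For complex $s$ the spectral radius is at most $e^{P(\re s)}$, and the essential spectral radius is smaller than $e^{P(\re s)}$.

The functions $e_s$ do not depend on $\gamma$, and $P(s)=P_0(s)-s\log(1-\gamma)$, where $P_0$ belongs to $\gamma=0$. The measure $d\nu=e_0\,dx$ is the absolutely continuous invariant measure of $T$. One has
$$
P(0)=0,\qquad P'(0)=-\chi,\qquad P''(0)=\sigma^2,
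$$
where $\chi=\int\psi\,d\nu$ is the transversal Lyapunov exponent and $\sigma^2$ is the asymptotic variance of $\log T'$. The variance vanishes only if $\log T'$ is cohomologous to a constant, that is, if $T$ is $C^1$ conjugate to a linear map. Otherwise $P$ is strictly convex.

Suppose $\sigma>0$ and define $0<\gamma_b<\gamma_c<1$ by
$$
1-\gamma_c=\exp\Bigl(-\int\log T'\,d\nu\Bigr),\qquad 1-\gamma_b=e^{P_0(m)/m}.
$$
Then $\chi=\log\frac{1-\gamma}{1-\gamma_c}$. For $\gamma<\gamma_c$ put
$$
\kappa=\sup\{s>0:P(s)<0\}\in(0,\infty],\qquad s_*=\min(\kappa,m).
$$
We have $\kappa>m$ for $\gamma<\gamma_b$, $\kappa=m$ for $\gamma=\gamma_b$ and $\kappa<m$ for $\gamma>\gamma_b$. Put $\iota=1$ if $\gamma=\gamma_b$ and $\iota=0$ otherwise.

\subsection{Assumptions}
We work under either of the following assumptions.

\smallskip
\noindent(A) {\em Arbitrary local map:} $n$ is arbitrary, $T$ is arbitrary with $\sigma>0$, and $q\ge q(n,T)$.

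\noindent(B) {\em Fixed coupling:} $n$ is arbitrary and $q\ge q_n$, where $q_2=q_3=1$. The local map is $T=aS \bmod 2\pi$, where $S$ is an orientation preserving $C^2$ diffeomorphism of $\TT$ other than a rotation, and $a\ge a(n,q,S)$.
\smallskip

The theorems assert that the thresholds $q(n,T)$, $q_n$ and $a(n,q,S)$ can be chosen so that the conclusions hold for all $\gamma\in[0,1)$ at once. We shall see that $\sigma>0$ in case~(B) as well. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $f\sim g$ if $f/g\to1$.

\begin{thrm}\label{thm1}
Assume {\rm(A)} or {\rm(B)}.

{\rm(a)} If $\gamma<\gamma_c$, then $F$ has a unique absolutely continuous invariant probability measure $\mu$. Its density $h$ is locally Lipschitz and bounded away from zero on $M\setminus\Delta$. Correlations of Lipschitz functions with bounded functions decay exponentially.

{\rm(b)} If $\gamma=\gamma_c$, then $F$ has an infinite invariant measure with density $h\asymp d^{-m}$. Lebesgue almost every orbit is dense in $M$ and satisfies $\frac1k\sum_{j<k}d(F^jy)\to0$.

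{\rm(c)} If $\gamma>\gamma_c$, then $\frac1k\log d(F^ky)\to\chi<0$ for Lebesgue almost every $y\in M$.
\end{thrm}

\begin{thrm}\label{thm2}
Assume {\rm(A)} or {\rm(B)} and let $\gamma<\gamma_c$.

{\rm(a)} Near $\Delta$ one has $h\asymp d^{s_*-m}|\log d|^\iota$, and there is $C_\gamma>0$ such that
$$
\mu(U_\rho)\sim C_\gamma\,\rho^{s_*}|\log\rho|^\iota\qquad(\rho\to0).
$$
If $\gamma<\gamma_b$, then $h$ extends continuously to $\Delta$.

{\rm(b)} Let $h_*(x)=h(x,0)/\int h(\cdot,0)$ if $\gamma<\gamma_b$, and $h_*=e_\kappa$ if $\gamma\ge\gamma_b$. Let $X\in\TT$ have density $h_*$, let $E$ be an independent exponential random variable of mean one, and put
$$
Z=\#\{k\ge0:\psi_k(X)<E/s_*\},\qquad\alpha_\ell=\mathbb{P}(Z=\ell).
$$
Then $(\alpha_\ell)$ is a non-increasing probability vector. For every $t>0$, as $\rho\to0$, the law of $\xi^t_\rho$ under $\mu$ converges to the compound Poisson distribution with parameters $\alpha_1t\lambda_\ell$, where $\lambda_\ell$ is given by~\eqref{lambda}.
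\end{thrm}

A laminar phase is a maximal run of consecutive visits to $U_\rho$. By the ergodic theorem, the number of laminar phases of length at least $\ell$ per visit is given, in the limit $\rho\to0$, by
\begin{equation}\label{laminar}
\beta_\ell=\lim_{\rho\to0}\frac{\mu\{y:F^ky\in U_\rho\text{ for }0\le k<\ell,\ F^\ell y\notin U_\rho\}}{\mu(U_\rho)}.
\end{equation}

\begin{thrm}\label{thm3}
Assume {\rm(A)} or {\rm(B)}. Put $N_\gamma=\sigma^2/\chi^2$ and
$$
\Psi(t)=\frac1{\sqrt{2\pi}}\int_t^\infty u^{-3/2}e^{-u/2}\,du .
$$
The limits~\eqref{laminar} exist for $\gamma<\gamma_c$, and the following holds as $\gamma\uparrow\gamma_c$.

{\rm(a)} $\kappa\sim2\chi/\sigma^2$, \ $\alpha_1\sim2\chi^2/\sigma^2$ \ and \ $\int d(y)\,d\mu(y)\asymp\gamma_c-\gamma$.

{\rm(b)} If $Y$ has the cluster size distribution $(\lambda_\ell)$, then $Y/N_\gamma$ converges in law to the distribution on $(0,\infty)$ with density $\Psi$.

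{\rm(c)} $N_\gamma\,\beta_{\lceil tN_\gamma\rceil}\to\Psi(t)$ for every $t>0$.
\end{thrm}

Part~(c) is the $-3/2$ law, together with its exponential cut-off at lengths of order $(\gamma_c-\gamma)^{-2}$.

\begin{remark}
If $(1-\gamma)T'>1$ everywhere, then $\kappa=\infty$ and $\psi_k$ increases with $k$. Hence
$$
\mathbb{P}(Z>k)=\frac1{(1-\gamma)^{km}\int h(x,0)\,dx}\int\frac{h(x,0)}{((T^k)'(x))^{m}}\,dx,
$$
which is the formula of~\cite{HV20}. In that regime the extremal index tends to $1$ for large lattices, as observed in~\cite{FGGV18}. In contrast, if $\kappa<\infty$, then the exponent $s_*$ and the limiting law are the same for all $n>\kappa+1$. The waiting time for synchronisation with accuracy $\rho$ is then of order $\rho^{-\kappa}$ rather than $\rho^{-(n-1)}$.
\end{remark}

\begin{remark}
The smooth coupling $\Phi$ enters the proofs only through Lemma~\ref{lem.coupling}. For $n=2$ and $q=1$ in~{\rm(B)}, for instance, the sine may be replaced by any smooth odd periodic function $g$ with $g'(0)=1$, $g'''(0)<0$ and $g'<1$ on $\TT\setminus\{0\}$. We make no claim for $q=1$ and $n\ge4$, nor for the discontinuous lattices on $[0,1]^n$ considered in~\cite{HV20}.
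\end{remark}

\section{The coupling}\label{coupling}

We call $q$ in case~(A), and $a$ in case~(B), the {\em large parameter}. It will be increased finitely many times. In this section and the next, constants $c,C,\delta_0,\dots$ are positive and depend on $(n,T)$ in case~(A) and on $(n,q,S)$ in case~(B). They depend neither on $\gamma$ nor on the large parameter. In both cases
\begin{equation}\label{Tbounds}
\max(1+c,ca)\le T'\le Ca,\qquad|T''|\le Ca.
\end{equation}
For $\gamma$ near $\gamma_c$ the coupling becomes nonlinear at distance $r=(aq)^{-1/2}$ from $\Delta$. This scale is small, and we put $u=d/r$.

\begin{lem}\label{lem.coupling}
The map $\Phi$ is a diffeomorphism of $M$ which fixes $\Delta$ pointwise. On $\{d\le\delta_0\}$ it has the form $(x,v)\mapsto(x,\phi(v))$ with $D\phi(0)=(1-\gamma)\id$. Put $J=\det D\Phi$ and $\Lambda=|\phi(v)|/|v|$.

{\rm(i)} $\|D\Phi\|\le C$ and $cd^3\le d\circ\Phi\le Cd$. For each $\delta>0$, $(D\Phi)^{-1}$ and $D^2\Phi$ are bounded by a constant $C_\delta$ on $\{d\ge\delta\}$. In case~{\rm(A)}, $\Phi\to\id$ as $q\to\infty$, in $C^0$ on $M$ and in $C^2$ on $\{d\ge\delta\}$, uniformly in $\gamma$.

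{\rm(ii)} On $\{0<d\le\delta_0\}$,
$$
\max\{1-\gamma,\ c\min(1,u^2/a)\}\le\Lambda\le1-\gamma+Cu^2/a,
$$
and $\Lambda\min T'\ge1+c$ where $u\ge C$.

{\rm(iii)} On $\{0<d\le\delta_0\}$ there is a function $0\le\tau\le C$ such that
$$
\frac{\Lambda^m}{J}\max\bigl(1,\Lambda\|(D\Phi)^{-1}\|\bigr)\le\frac1{1+\tau},
\qquad
d\,|\nabla\log J|\le C\bigl(\tau+\min(u,1)\bigr).
$$
If $(1-\gamma)\min T'\le1$, then $\tau\ge cu^2e^{-Cu^2}$.
\end{lem}

\begin{proof}
Put $g(y)_i=\frac1n\sum_j\sin(y_i-y_j)$. Then $g\in V$, $\nabla R^2=-2g$ and $\Phi=\id-\gamma R^{2q-2}g$. We have $1-R^2\asymp d^2$ on $M$, and $g=v+O(|v|^3)$ near $\Delta$. The derivative $D\Phi$ is symmetric and fixes $(1,\dots,1)$. On $V$ it equals
\begin{equation}\label{DPhi}
(1-\gamma R^{2q-2})\,\id+\gamma R^{2q-2}A+2\gamma(q-1)R^{2q-4}\,g\otimes g,
\end{equation}
where
$$
\langle A(y)b,b\rangle=\frac1{2n^2}\sum_{i,j}\bigl(1-\cos(y_i-y_j)\bigr)(b_i-b_j)^2 .
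$$
If $y\notin\Delta$, the graph with edges $\{i,j\}$, $y_i\ne y_j$, is connected, so $A(y)$ is positive definite on $V$. The same holds for the part of $A$ that is quadratic in $v$, when $v\neq0$. By compactness and homogeneity, $cd^2\le A\le Cd^2$. Hence
\begin{equation}\label{monotone}
D\Phi\ge1-\gamma+c\gamma d^2\ge\max(1-\gamma,cd^2).
\end{equation}
The lift of $\Phi$ to $\mathbb{R}^n$ is therefore strongly monotone, and $\Phi$ is a diffeomorphism. In the lift, let $y_0$ be a point over $\Delta$ nearest to $\Phi y$. Since $\Phi y_0=y_0$, integration of~\eqref{monotone} along the segment from $y$ to $y_0$ gives $d(\Phi y)\ge c\int_0^{d(y)}(d(y)-t)^2\,dt$. The other claims in~(i) follow from~\eqref{DPhi}, \eqref{monotone} and $R^2\le e^{-cd^2}$.

We next show that on $\{0<d\le\delta_0\}$
\begin{equation}\label{normal}
D\phi=\Lambda_0(\id+2\tau\Pi+\mathcal{R}),\qquad\|\mathcal{R}\|\le\eps\tau,\qquad|\Lambda/\Lambda_0-1|\le\eps\tau .
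\end{equation}
Here $0<\Lambda_0\le1$, $\Pi$ is an orthogonal projection of rank one, $\tau$ is bounded in terms of $n$, and $\eps$ is as small as we wish.

Suppose first that we are in case~(A), or in case~(B) with $n\ge4$. Then $q$ may be taken large in terms of $n$. Put
$$
\Lambda_0=1-\gamma R^{2q-2},\qquad\tau=\gamma(q-1)R^{2q-4}|g|^2/\Lambda_0 .
$$
As $\Lambda_0\ge(q-1)R^{2q-4}(1-R^2)$, the function $\tau$ is bounded in terms of $n$. By~\eqref{DPhi} and $\phi=\Lambda_0v+\gamma R^{2q-2}(v-g)$ we obtain~\eqref{normal} with $\eps=C(n)/(q-1)$. This determines $q_n$.

In case~(B) with $n\le3$, the map $v-R^{2q-2}g$ is the gradient of an even function on $V$ which is invariant under permutations. For $n\le3$ every invariant quartic form on $V$ is a multiple of $|v|^4$. Hence
$$
\phi(v)=(1-\gamma)v+\gamma\bigl(c_0|v|^2v+O(|v|^5)\bigr),
$$
with an analytic remainder, and $c_0>0$ by~\eqref{monotone}. Now~\eqref{normal} holds with $\Lambda_0=1-\gamma+\gamma c_0|v|^2$, $\tau=\gamma c_0|v|^2/\Lambda_0\le1$ and $\eps=C\delta_0^2$.

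By~\eqref{normal}, $J\ge\Lambda_0^m(1-\eps\tau)^m(1+2\tau)$ and $\|(D\Phi)^{-1}\|\le\Lambda_0^{-1}(1-\eps\tau)^{-1}$. The first expression in~(iii) is thus at most
$$
\Bigl(\frac{1+\eps\tau}{1-\eps\tau}\Bigr)^n\frac1{1+2\tau}\le\frac1{1+\tau}
$$
if $\eps$ is small. One more differentiation gives $d\,\|D^2\phi\|\le C\Lambda_0\tau(1+qd^2)$. Where $qd^2\ge1$ we have $\tau\le Cqd^2e^{-cqd^2}$. So $\tau qd^2\le C\min(qd^2,1)$ everywhere. Since $qd^2=u^2/a$, the second estimate in~(iii) follows. If $(1-\gamma)\min T'\le1$, then $\gamma\ge c$ and $\Lambda_0\le C(1+u^2)/a$, while $\Lambda_0\tau\ge c(u^2/a)e^{-Cu^2}$. This proves~(iii).

The bounds on $\Lambda$ in~(ii) follow from~\eqref{monotone}, from $\Lambda\ge\Lambda_0/2\ge c\min(1,qd^2)$, and from $|v-R^{2q-2}g|\le Cq|v|^3$. For the last claim in~(ii), use $\Lambda\ge1-Ce^{-cu^2}$ in case~(A) and $\Lambda\min T'\ge c\min(a,u^2)$ in case~(B).
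\end{proof}

\section{The Lasota--Yorke inequality}\label{LY}

The transfer operator of $F$ is $Lf(y)=\sum_{Fy'=y}f(y')/\det DF(y')$. Since $F\Delta\subset\Delta$, it acts on functions on $M\setminus\Delta$.

Let $y=(x,v)$ with $0<d\le\delta_1$, where $\delta_1$ is a small constant, and let $z\in T^{-1}x$. If we apply the inverse branch of $T$ through $z$ to every coordinate of $y$, we get a point $\tilde y_z=(z,v/T'(z))+O(d^2/a^2)$. We call the points $y_z=\Phi^{-1}\tilde y_z$ the {\em diagonal preimages} of $y$. By Lemma~\ref{lem.coupling}(i), $d(y_z)\le Cd^{1/3}\le\delta_0$. We write $u_z,\Lambda_z,\tau_z$ for the values of $u,\Lambda,\tau$ at $y_z$, so that
\begin{equation}\label{uz}
u=(1+O(d))\,T'(z)\Lambda_zu_z .
\end{equation}
Every other preimage of $y$ under $\bT$ has two coordinates on different branches of $T^{-1}$, and so lies at distance at least $c/a$ from $\Delta$.

\subsection{The weight function}

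\begin{lem}\label{lem.weight}
There are constants $c_1,\delta_2$, and for every $\gamma$ a Borel function $w$ on $M\setminus\Delta$, such that $cd^{1/4}\le w\le C(r+d)^{1/4}$ and
\begin{equation}\label{weight}
\sum_{Tz=x}\frac{1+c_1\min(u_z,1)}{1+\tau_z/2}\,\frac{w(y_z)}{T'(z)}
\le\bigl(1-c_1\min(u,1)^{1/2}\bigr)w(y)\qquad(0<d\le\delta_2).
\end{equation}
Moreover, $P(\frac14)<0$ or $\inf w>0$.
\end{lem}

\begin{proof}
By~\eqref{Tbounds} and the usual distortion estimate, $e_0$, $e_{1/4}$ and $e_{1/2}$ lie between $c$ and $C$ and are $C$-Lipschitz. The number $P(\frac12)-2P(\frac14)$ does not depend on $\gamma$. In case~(A) it is positive by strict convexity. In case~(B), for $\gamma=0$, $a^s\cL_s1$ is a Riemann sum for $\int(S')^{-s}$. Therefore
\begin{equation}\label{Riemann}
P_0(s)+s\log a\longrightarrow\log\int(S')^{-s}\qquad(a\to\infty).
\end{equation}
Since $S'$ is not constant, the Cauchy--Schwarz inequality shows that $P(\frac12)-2P(\frac14)$ has a positive limit. In particular $\sigma>0$. In both cases there is thus a constant $\sigma_0$ with
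$$
P(\tfrac12)-2P(\tfrac14)\ge\sigma_0,\qquad P_0(\tfrac14)\le-\sigma_0/4.
$$
Let $\gamma_*\in[0,1)$ be the value of $\gamma$ for which $P(\frac14)=-\sigma_0/4$. Then $(1-\gamma_*)\max T'>1$. We put $w=1$ on $\{d>\delta_0\}$, and define $w$ near $\Delta$ as follows.

If $\gamma\le\gamma_*$, let $w=e_{1/4}(x)d^{1/4}$. By~\eqref{uz} and $\Lambda\ge1-\gamma$,
$$
\sum_z\frac{w(y_z)}{T'(z)}\le(1+Cd)e^{P(1/4)}w(y)\le(1+Cd)e^{-\sigma_0/4}w(y),
$$
and~\eqref{weight} holds for small $c_1$ and $\delta_2$.

For $\gamma\ge\gamma_*$ we have $P(\frac12)\ge\sigma_0/2$, and hence $(1-\gamma)\min T'<1$. If $\gamma>\gamma_*$, let
$$
w=r^{1/4}\bigl(e_0(x)+\eps\,\omega(x,u)\bigr),\qquad
\omega(x,u)=\begin{cases}-e_{1/2}(x)u^{1/2}&\text{if }u<u_0,\\ e_0(x)u^{1/4}&\text{if }u\ge u_0,\end{cases}
$$
with small constants $u_0$ and $\eps$. Then $w\asymp(r+d)^{1/4}$. Replacing the first coordinate of $y_z$ by $z$ changes $w(y_z)$ by a factor $1+O(d)$. By~\eqref{uz} and Lemma~\ref{lem.coupling}(ii),
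\begin{equation}\label{proper}
c\min(u_z,u_z^3)\le u\le C(u_z+u_z^3).
\end{equation}
We consider three ranges of $u$. The constants are chosen in the order $u_0$, $u_1$, $u_2$, $\eps$, and then $c_1$ and $\delta_2$.

{\em Small $u$.} By~\eqref{proper} there is $u_1<u_0$ such that $u\le u_1$ implies $u_z<u_0$ for all $z$. Then $\Lambda_z\le(1-\gamma_*)(1+Cu_0^2)$. We use~\eqref{uz} and the eigenvalue equation for $e_{1/2}$ at $\gamma_*$. If $u_0$ and $\delta_2$ are small, they give
$$
\sum_z\frac{e_{1/2}(z)u_z^{1/2}}{T'(z)}\ge e^{\sigma_0/3}e_{1/2}(x)u^{1/2}.
$$
If $c_1$ is small compared with $\eps$, then
$$
(1+c_1u_z)\bigl(e_0(z)-\eps e_{1/2}(z)u_z^{1/2}\bigr)\le e_0(z)-\eps e^{-\sigma_0/6}e_{1/2}(z)u_z^{1/2}.
$$
Since $\cL_0e_0=e_0$ and $d=ru$, the left side of~\eqref{weight} is at most
$$
r^{1/4}(1+Cru)\bigl(e_0(x)-\eps e^{\sigma_0/6}e_{1/2}(x)u^{1/2}\bigr)\le(1-c\eps u^{1/2})w(y)
$$
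once $r$ is small.

{\em Large $u$.} By~\eqref{proper}, \eqref{uz} and the last claim of Lemma~\ref{lem.coupling}(ii), there is $u_2>1$ such that $u\ge u_2$ implies $u_0\le u_z\le(1-c)u$ for all $z$. The left side of~\eqref{weight} is then at most
$$
(1+c_1)(1+Cd)\,r^{1/4}e_0(x)\bigl(1+\eps(1-c)^{1/4}u^{1/4}\bigr)\le(1+c_1)(1+Cd)(1-c'\eps)w(y).
$$

{\em The range $u_1\le u\le u_2$.} By~\eqref{proper} the $u_z$ stay in a fixed compact subset of $(0,\infty)$. So $\tau_z\ge c$ by Lemma~\ref{lem.coupling}(iii), and $\omega$ is bounded at $y$ and at the $y_z$. The left side of~\eqref{weight} is at most $(1+c_1)(1+Cd)(1-c+C\eps)w(y)$, with $c$ and $C$ independent of $\eps$. We fix $\eps$ so that $C\eps\le c/2$.

In all three ranges~\eqref{weight} now holds for small $c_1$ and $\delta_2$.
\end{proof}

\subsection{The inequality}
Put $\mathbf{e}(y)=\prod_ie_0(y_i)$. With constants $\eta>0$ and $C_1\ge0$ to be chosen, define
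$$
W_0=wd^{-m},\qquad W_1=\eta^{-1}wd^{-n}+C_1\mathbf{e},\qquad
[f]=\frac{|f|}{W_0}+\frac{|\nabla f|}{W_1}.
$$
Let $\cB$ be the space of locally Lipschitz functions $f$ on $M\setminus\Delta$ for which $\|f\|=\operatorname{ess\,sup}[f]$ is finite. Inequalities involving gradients are meant almost everywhere.

\begin{prop}\label{prop.LY}
There are constants $\eta,C_0,C_1$ and $\delta,\delta',\theta\in(0,1)$ such that, with $K=\{d\ge\delta'\}$, the following holds for all $\gamma\in[0,1)$ and $f\in\cB$:
\begin{align}
[Lf]&\le(1-cd^{1/2})\|f\|&&\text{on }\{0<d\le\delta\},\label{LY1}\\
[Lf]&\le\theta\|f\|+C_0\int_K\bigl(|f|+|Lf|\bigr)&&\text{on }\{d>\delta\}.\label{LY2}
\end{align}
\end{prop}

\begin{proof}
Put $Qf=d^m(|f|+\eta d|\nabla f|)$ and $N=\operatorname{ess\,sup}Qf/w$. Since $w\ge cd^{1/4}$ and $n\ge2$,
\begin{equation}\label{QW}
[f]\le Qf/w\le(1+CC_1d)[f].
\end{equation}

{\em Step 1: the coupling.} Let $f_1=(f/J)\circ\Phi^{-1}$. The chain rule gives
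$$
|\nabla f_1|\circ\Phi\le J^{-1}\|(D\Phi)^{-1}\|\bigl(|\nabla f|+|f||\nabla\log J|\bigr).
$$
By Lemma~\ref{lem.coupling}(iii) we can fix $\eta$ so small that on $\{d\le\delta_0\}$
$$
(Qf_1)\circ\Phi\le\frac{1+C\eta(\tau+\min(u,1))}{1+\tau}\,Qf\le\frac{1+\frac{c_1}2\min(u,1)}{1+\tau/2}\,Qf .
$$
With Lemma~\ref{lem.coupling}(i) we get $(Qf_1)\circ\Phi\le C\,Qf$ everywhere, and so $Qf_1\le CN(r+d^{1/3})^{1/4}$. As $r\le a^{-1/2}$,
\begin{equation}\label{f1}
Qf_1\le CNd^{1/12}\qquad\text{on }\{d\ge c/a\}.
\end{equation}

{\em Step 2: the local maps.} We have
$$
Lf(y)=\sum_{\bT\tilde y=y}\frac{f_1(\tilde y)}{\prod_iT'(\tilde y_i)},\qquad
|\nabla Lf(y)|\le\sum_{\bT\tilde y=y}\frac{|\nabla f_1(\tilde y)|+C|f_1(\tilde y)|}{\min_iT'(\tilde y_i)\prod_iT'(\tilde y_i)}.
$$
Let $d(y)\le\delta_2$. The point $\tilde y_z$ contributes at most $(1+Cd)Qf_1(\tilde y_z)/T'(z)$ to $Q(Lf)(y)$. The remaining preimages lie in $\{d\ge c/a\}$ and are $c/a$-separated, so at most $Ca^nt^m$ of them lie in $\{t\le d\le2t\}$. We use~\eqref{f1} and sum over dyadic $t\in[c/a,C]$. These preimages contribute at most
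\begin{equation}\label{rest}
CN\sum_tt^{1/12}\le CN\ \text{ to }|Lf|,\qquad
\frac{CN}a\sum_tt^{-11/12}\le CNa^{-1/12}\ \text{ to }|\nabla Lf|.
\end{equation}
Altogether, for $0<d\le\delta_2$,
\begin{equation}\label{local}
Q(Lf)(y)\le(1+Cd)\sum_{Tz=x}\frac{1+\frac{c_1}2\min(u_z,1)}{1+\tau_z/2}\,\frac{Qf(y_z)}{T'(z)}+CNd^m .
\end{equation}

{\em Step 3: proof of~\eqref{LY1}.} The constant $C_1$ will be chosen in Step~4, independently of $\delta$. If $d(y)\le\delta$, then $d(y_z)\le\max(r,C\delta^{1/3})\min(u_z,1)$. So for small $\delta$ and $r$ the factor $1+CC_1d(y_z)$ from~\eqref{QW} is absorbed if we replace $\frac{c_1}2$ by $c_1$ in~\eqref{local}. We apply Lemma~\ref{lem.weight} and note that $\min(u,1)\ge d$ and $d^m/w\le Cd^{3/4}$. This gives
$$
[Lf]\le\bigl((1+Cd)(1-c_1d^{1/2})+C(1+C_1)d^{3/4}\bigr)\|f\|,
$$
which implies~\eqref{LY1} if $\delta$ is small.

{\em Step 4: proof of~\eqref{LY2}.} For a Lipschitz function $f$ on a small ball $B_t(y)$,
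\begin{equation}\label{interp}
|f(y)|\le t\sup_{B_t(y)}|\nabla f|+Ct^{-n}\int_{B_t(y)}|f|.
\end{equation}

In case~(B) put $C_1=0$. If $d(y)\ge\delta/2$, then all preimages of $y$ under $\bT$ lie in $\{d\ge c\delta/a\}$. As in~\eqref{rest} we obtain $|\nabla Lf(y)|\le C_\delta a^{-1/12}\|f\|$. We apply~\eqref{interp} to $Lf$ with $t=\delta/2$ and take $a$ large. This yields~\eqref{LY2}.

In case~(A) let
$$
\cM G(y)=\sum_{Fy'=y}\frac{\|DF(y')^{-1}\|}{\det DF(y')}\,G(y').
$$
The preimages of $y$ lie in $\{d\ge c\,d(y)\}$. On $\{d\ge\delta\}$ we therefore have
\begin{equation}\label{bulkA}
|Lf|\le C_\delta\sup_{d\ge c\delta}|f|,\qquad
|\nabla Lf|\le\|f\|\,\cM W_1+C_\delta\sup_{d\ge c\delta}|f|.
\end{equation}
By Lemma~\ref{lem.coupling}(iii) and~\eqref{uz}, the preimage $y_z$ contributes at most
$$
(1+Cd)\,d^{-n}\frac{w(y_z)}{(1+\tau_z)T'(z)}
$$
to $\cM(wd^{-n})(y)$. The other preimages contribute at most $C$, because $a$ is fixed. By Lemma~\ref{lem.weight},
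$$
\cM(wd^{-n})\le(1-c_1/2)\,wd^{-n}+C
$$
for $r\le d\le\delta_3$, where $\delta_3$ is a small constant. For $d\ge\delta_3$ the left side is bounded, so the inequality holds there too. Neither $\delta_3$ nor $C$ depends on $\delta$. Fix $\theta_1\in(1/\min T',1)$. Since $\mathbf{e}$ is the invariant density of $\bT$, Lemma~\ref{lem.coupling}(i) gives $\cM\mathbf{e}\le\theta_1\mathbf{e}$ on $\{d\ge\delta\}$ when $q$ is large in terms of $\delta$. We can thus choose $C_1$ and $\theta_2<1$, independently of $\delta$, such that $\cM W_1\le\theta_2W_1$ on $\{d\ge\delta\}$ for large $q$. Now~\eqref{LY2} follows from~\eqref{bulkA} and~\eqref{interp} with a small constant $t$.
\end{proof}

\subsection{Positivity of invariant densities}
Put $C_*=2C_0/(1-\theta)$.

\begin{lem}\label{lem.positive}
If $f\in\cB$, $f\ge0$, $Lf=f$ and $\|f\|\le C_*\int_Kf$, then $f\ge c\,a^{-C}\int_Kf$ on $M\setminus\Delta$.
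\end{lem}

\begin{proof}
The maximum of $f$ on $K$ is at least $\int_Kf$. By the bound on the gradient, $f\ge\frac12\int_Kf$ on a ball $B\subset\{d\ge\delta'/2\}$ whose radius $t$ is a constant. We claim that $F^kB=M$ for a constant $k$. In case~(B) the set $\Phi B$ contains a ball of constant radius, and $\bT$ maps this ball onto $M$ if $a$ is large. In case~(A) choose $k$ so that $\bT^{-k}y$ is $t/2$-dense for every $y$. Since $\Phi\to\id$ uniformly, $F^{-k}y$ meets $B$ for every $y$ if $q$ is large. The lemma follows from $f=L^kf$ and $\det DF\le Ca^n$.
\end{proof}

\section{Proof of Theorem 1}\label{proof1}

From now on the large parameter is fixed. Constants may depend on it and on $\gamma$, and $\theta$ denotes various numbers in $(0,1)$.

\subsection{Comparison near the diagonal}
Near $\Delta$ we write $L=L_\Delta+L'$, where $L_\Delta$ is the sum over the diagonal preimages. The other preimages stay in a compact subset of $M\setminus\Delta$. So for $f\in\cB$ the function $L'f$ extends to a Lipschitz function on a neighbourhood of $\Delta$. Locally uniformly in $\gamma$,
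\begin{equation}\label{linear}
y_z=(z,e^{-\psi(z)}v)+O(d^2),\qquad\det DF(y_z)=(1+O(d))\,T'(z)e^{m\psi(z)}.
\end{equation}
Put $p_s=e_s(x)d^{s-m}$ and $\tilde p_s=-\partial_sp_s$. Then $\tilde p_s\sim p_s|\log d|$ as $d\to0$, and~\eqref{linear} gives
\begin{equation}\label{ps}
\begin{aligned}
L_\Delta p_s&=\bigl(e^{P(s)}+O(d)\bigr)p_s,\\
L_\Delta\tilde p_s&=e^{P(s)}\bigl(\tilde p_s-P'(s)p_s\bigr)+O(d|\log d|)\,p_s .
\end{aligned}
\end{equation}
Let $C_2>1$ be such that $d(y_z)\le C_2d(y)$.

\begin{lem}\label{lem.comparison}
Let $\eps$ be small, and let $f$ and $p>0$ be continuous on $\{0<d\le C_2\eps\}$. Suppose that $L_\Delta f\le f$ and $L_\Delta p<p$ on $\{0<d<\eps\}$, that $f\ge0$ on $\{\eps\le d\le C_2\eps\}$, and that $f/p\to0$ as $d\to0$. Then $f\ge0$.
\end{lem}

\begin{proof}
Otherwise $f/p$ attains a minimum $-t<0$ at a point with $0<d<\eps$. At this point $f\ge L_\Delta f\ge-tL_\Delta p>-tp$, which is a contradiction.
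\end{proof}

\begin{lem}\label{lem.bounds}
Let $h\in\cB$ be positive with $Lh=h$.

{\rm(a)} If $\gamma\ge\gamma_c$, then $h\asymp d^{-m}$.

{\rm(b)} If $\gamma<\gamma_c$ and $h=O(d^{s-m})$ for all $s<s_*$, then $h\asymp d^{s_*-m}|\log d|^\iota$ near $\Delta$.
\end{lem}

\begin{proof}
Near $\Delta$ we have $h-L_\Delta h=L'h\asymp1$. We apply Lemma~\ref{lem.comparison} several times, choosing first $\eps$ small and then a constant $D$ large.

(a) The upper bound holds because $h\in\cB$. We have $P'(0)\ge0$ and $P(\frac12)>0$. By~\eqref{ps}, $L_\Delta(p_0+p_{1/2})\ge p_0+p_{1/2}$ near $\Delta$, and $p=\tilde p_0-p_{1/2}$ satisfies $L_\Delta p<p$. Take $f=h-D^{-1}(p_0+p_{1/2})$.

(b) We use $p=p_s$ with some $s\in(0,s_*)$. If $\kappa<m$, choose $t$ with $\kappa<t<\min(\kappa+1,m)$. Then $P(t)>0$, and near $\Delta$
$$
L_\Delta(p_\kappa-p_t)\le p_\kappa-p_t-cp_t,\qquad L_\Delta(p_\kappa+p_t)\ge p_\kappa+p_t .
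$$
As $p_t\ge c$, we may take $f=D(p_\kappa-p_t)-h$ and $f=h-D^{-1}(p_\kappa+p_t)$. If $\kappa=m$, then $P(m)=0<P'(m)$, so $\tilde p_m-L_\Delta\tilde p_m\asymp1$. Take $f=D\tilde p_m-h$ and $f=h-D^{-1}\tilde p_m$. If $\kappa>m$, then $p_m-L_\Delta p_m\asymp1$, and we argue in the same way with $p_m$.
\end{proof}

\subsection{Below the threshold}
Let $\gamma<\gamma_c$. By Lemma~\ref{lem.weight}, $d^s/w\to0$ at $\Delta$ for all $s<s_*$ close enough to $s_*$. Fix such an $s>0$. Let $\cB_s\subset\cB$ be the space of those $f$ with $|f|+d|\nabla f|=O(d^{s-m})$. Given a small $\eps$, choose $D\ge1$ with $Dp_s\ge W_0$ on $\{\eps\le d\le\delta_0\}$. Put $\omega=\min(1,Dp_s/W_0)$ on $\{d\le\delta_0\}$ and $\omega=1$ elsewhere. Then $\|f\|_s=\operatorname{ess\,sup}[f]/\omega$ is a complete norm on $\cB_s$, and $\|f\|\le\|f\|_s$.

By~\eqref{QW} we have $Qf\le(1+Cd)\|f\|_sDd^mp_s$ near $\Delta$. We insert this in~\eqref{local} and use $u_z=O(d)$ and~\eqref{linear}. On $\{d\le\eps\}$ we obtain
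$$
Q(Lf)\le\bigl(e^{P(s)}+Cd+Cd^{m-s}\bigr)\|f\|_s\,Dd^mp_s,
$$
with $C$ independent of $\eps$ and $D$. Since $P(s)<0$ and $s<m$, for small $\eps$ this gives $[Lf]\le\theta\omega\|f\|_s$ on $\{\omega<1\}$. The set $\{\omega=1\}$ is at a positive distance from $\Delta$, and there we use Proposition~\ref{prop.LY}. The result is
$$
\|Lf\|_s\le\theta\|f\|_s+C\|f\|_{L^1}.
$$
The unit ball of $\cB_s$ is relatively compact in $L^1$, by the Arzel\`a--Ascoli theorem and the integrability of $d^{s-m}$. Also $L$ does not increase the $L^1$ norm. By the theorem of Ionescu Tulcea and Marinescu in the form of~\cite{Hen93}, $L$ is power bounded on $\cB_s$ and has essential spectral radius less than $1$. It preserves integrals, so its spectral radius is $1$.

Let $Lf=\lambda f$ with $|\lambda|=1$ and $f\in\cB_s\setminus\{0\}$. Then $L|f|\ge|f|$, and integration shows that $L|f|=|f|$. Since $[\,|f|\,]\to0$ at $\Delta$, \eqref{LY1} shows that the essential supremum of $[\,|f|\,]$ is the one over $\{d>\delta\}$. By~\eqref{LY2}, Lemma~\ref{lem.positive} applies to $|f|$. So an eigenfunction has no zeros on $M\setminus\Delta$, and the eigenspace of $\lambda$ is one-dimensional. Equality in the triangle inequality $|Lf|\le L|f|$ shows that $|f|(f/|f|)^j\in\cB_s$ is an eigenfunction for $\lambda^j$. There are only finitely many eigenvalues of modulus one, so $\lambda^j=1$ for some $j\geq1$, and then $(f/|f|)^j$ is constant. As $M\setminus\Delta$ is connected, $f/|f|$ is constant and $\lambda=1$.

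Hence there is a probability density $h\in\cB_s$, bounded away from zero, such that
\begin{equation}\label{gap}
\Bigl\|L^kf-h\int f\Bigr\|_s\le C\theta^k\|f\|_s\qquad(f\in\cB_s).
\end{equation}
It does not depend on $s$, because the spaces are nested. Multiplication by a Lipschitz function is bounded on $\cB_s$, so~\eqref{gap} gives the exponential decay of correlations. The measure $\mu=h\,\Le$ is ergodic and equivalent to Lebesgue measure. It is therefore the only absolutely continuous invariant probability measure. This proves~(a).

\subsection{The flux into the diagonal}

\begin{lem}\label{lem.flux}
Let $g$ be Lipschitz on $M$, and let $G\in\cB$ satisfy $G\ge0$ and $G-LG=g$. Then $\int g=-b\chi$ for some $b\ge0$. If $G\ge cd^{-m}$, then $b$ can be taken positive.
\end{lem}

\begin{proof}
If $\zeta$ is bounded and vanishes near $\Delta$, then so does $\zeta\circ F$, and
\begin{equation}\label{test}
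\int g\zeta=\int G\,(\zeta-\zeta\circ F).
\end{equation}
Let $A_\ell=\{e^{-2\ell}<d<e^{-\ell}\}$, and let $\nu_\ell$ be the projection of the measure $\ell^{-1}G\ind_{A_\ell}\Le$ to the coordinate $x$. Since $G\le Cd^{-m}$, the $\nu_\ell$ have uniformly bounded densities. Along a subsequence they converge weakly to an absolutely continuous measure $\nu_\infty$, which is not zero if $G\ge cd^{-m}$.

Near $\Delta$ the map $F$ sends $x$ to $Tx+O(d^2)$ and $\log d$ to $\log d+\psi(x)+O(d)$. So the points near $\Delta$ which enter or leave $A_\ell$ in one step lie in two shells of bounded logarithmic width. The integral of $G$ over these shells is $O(1)$. The integral of $G$ over the non-diagonal preimages of $\{d<e^{-\ell}\}$ tends to $0$.

Take $\zeta=\ell^{-1}f(x)\ind_{A_\ell}$ in~\eqref{test}, with $f$ Lipschitz on $\TT$. In the limit we get $\int(f-f\circ T)\,d\nu_\infty=0$. Thus $\nu_\infty=b\nu$ with $b\ge0$. Next take $\zeta=\min(1,(2+\ell^{-1}\log d)_+)$. Apart from the non-diagonal preimages just mentioned, $\zeta\circ F-\zeta$ is $O(1/\ell)$ on the two shells and equals $\ell^{-1}(\psi(x)+o(1))\ind_{A_\ell}$ outside them. In the limit, $\int g=-\int\psi\,d\nu_\infty=-b\chi$.
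\end{proof}

\subsection{At and above the threshold}
Let $\gamma\ge\gamma_c$. Let $g\ge0$ be Lipschitz on $M$ and not identically zero, and put $G_k=\sum_{j<k}L^jg$. By Proposition~\ref{prop.LY}, $\|L^kg\|\le\max(\|g\|,C_*\int g)$ for all $k$. Moreover $[g]\le Cd^{1/2}$, $G_{k+1}=g+LG_k$, and both $G_k$ and $LG_k$ are at most $G_{k+1}$. By induction, \eqref{LY1} and~\eqref{LY2} therefore give
\begin{equation}\label{Harnack}
\|G_k\|\le C_g+C_*\int_KG_k
\end{equation}
with a constant $C_g$ independent of $k$. There are two possibilities.

(I) The integrals $\int_KG_k$ are bounded. Then $G_k$ increases to some $G\in\cB$ with $G-LG=g$. By Lemma~\ref{lem.flux}, $\chi<0$.

(II) The integrals $\int_KG_k$ tend to infinity. By~\eqref{Harnack} the functions $G_k/\int_KG_k$ are relatively compact for locally uniform convergence on $M\setminus\Delta$. Every limit $h$ satisfies $\int_Kh=1$ and $\|h\|\le C_*$. It also satisfies $Lh=h$, because $G_k-LG_k=g-L^kg$ is bounded in $\cB$. By Lemmas~\ref{lem.positive} and~\ref{lem.bounds}(a), $h\asymp d^{-m}$. Lemma~\ref{lem.flux}, applied to $h$ and the function $0$, gives $\chi=0$.

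Thus (II) holds for every $g$ if $\gamma=\gamma_c$, and (I) holds for every $g$ if $\gamma>\gamma_c$.

\smallskip
Let $\gamma=\gamma_c$. We have found the invariant density $h$, and $\sum_kL^kg=\infty$ on $M\setminus\Delta$ for every $g$ as above. Let $B$ be a ball and $A$ the set of points whose forward orbit never meets $B$. The sets $F^{-k}(F^{-1}A\setminus A)$ are disjoint, so the integral of $\sum_kL^k1$ over $F^{-1}A\setminus A$ is at most $1$. Hence this set is null, and $A$ is invariant up to a null set. If $g$ is supported in $B$, then $\int_AL^kg=\int_Ag=0$ for all $k$. So $A$ is null, and almost every orbit is dense.

Now take $g=1$, so that $\int G_k=k$. Every limit in~(II) has infinite integral. By Fatou's lemma, $k^{-1}\int_KG_k\to0$. By~\eqref{Harnack} the same holds for every compact $K'\subset M\setminus\Delta$. This says that $\frac1k\sum_{j<k}\ind_{K'}\circ F^j\to0$ in $L^1(\Le)$. These averages converge almost everywhere, by Birkhoff's theorem for the $\sigma$-finite measure $h\,\Le$, so their limit is $0$. This proves~(b).

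\smallskip
Let $\gamma>\gamma_c$. By~(I) with $g=1$, $\sum_k\Le(F^{-k}K')<\infty$ for every compact $K'\subset M\setminus\Delta$. Hence $d(F^ky)\to0$ almost everywhere. To find the rate, let $t\ne\chi$. Choose $s\in(-1,1)$ with the sign of $\chi-t$ such that $P(s)+st<0$. Let $A_k$ be the set of points with $d(F^jy)<\eps$ for $0\le j\le k$. By~\eqref{ps},
$$
L^k\ind_{A_k}\le C(e^{P(s)}+C\eps)^kp_s\ind_{\{d<\eps\}}.
$$
We integrate over $\{d<e^{kt}\}$ if $s>0$, and over $\{d>e^{kt}\}$ if $s<0$. The result is at most $C(e^{P(s)}+C\eps)^ke^{skt}$, which is summable if $\eps$ is small. By the Borel--Cantelli lemma, almost every $y\in\bigcap_kA_k$ eventually satisfies $d(F^ky)\ge e^{kt}$ if $t<\chi$, and $d(F^ky)\le e^{kt}$ if $t>\chi$. Almost every orbit enters $\bigcap_kA_k$, and $F$ is non-singular. Letting $t\to\chi$ proves~(c). \qed

\section{Proof of Theorem 2}\label{proof2}

Let $\gamma<\gamma_c$. We know that $h\in\cB_s$ for all $s<s_*$ close to $s_*$, and we fix such an $s>s_*-\frac14$. The pointwise bounds on $h$ in part~(a) are given by Lemma~\ref{lem.bounds}(b).

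\subsection{The measure of the neighbourhoods}
We use the Ikehara--Delange theorem~\cite{Del54} in the following form. Let $\varpi$ be a finite positive measure on $(0,\eps)$ such that $\int t^{-\zeta}\,d\varpi(t)$ converges for $\re\zeta<s_*$. Suppose that this function continues meromorphically to a neighbourhood of the line $\re\zeta=s_*$, that its only pole on the line is $s_*$, and that the leading term there is $D(s_*-\zeta)^{-1-\iota}$ with $D>0$. Then
$$
\varpi(0,\rho)\sim(D/s_*)\,\rho^{s_*}|\log\rho|^\iota .
$$
(Apply the usual statement to $t^{-s_*-1}d\varpi(t)$ in the variable $-\log t$, and integrate by parts.)

\begin{lem}\label{lem.tail}
If $\gamma<\gamma_b$, then $h$ extends continuously to $\Delta$. For every $\gamma<\gamma_c$ there is $C_\gamma>0$ such that, for every positive continuous function $f$ on $\TT$,
$$
\int_{U_\rho}f(x)\,d\mu\sim C_\gamma\,\rho^{s_*}|\log\rho|^\iota\int fh_*\qquad(\rho\to0).
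$$
\end{lem}

\begin{proof}
Let $b(x)$ be the value of $L'h$ at $(x,0)$. It is positive and Lipschitz. Define $\Xi$ near $\Delta$ by
\begin{equation}\label{renewal}
h(x,v)=\sum_{Tz=x}\frac{e^{-m\psi(z)}}{T'(z)}\,h\bigl(z,e^{-\psi(z)}v\bigr)+b(x)+\Xi(x,v).
\end{equation}
Since $Lh=h$ and $h\in\cB_s$, \eqref{linear} gives $|\Xi|\le C|v|^{s-m+1}$. The other terms in~\eqref{renewal} are Lipschitz in $x$ with constant $C|v|^{s-m-1}$, and hence so is $\Xi$. By interpolation, the norm of $\Xi(\cdot,v)$ in the H\"older space $C^{1/4}(\TT)$ is at most $C|v|^{s-m+1/2}$.

If $\kappa>m$, put $h_\Delta=(\id-\cL_m)^{-1}b>0$. In this case $h$ is bounded and $\Xi\to0$ as $v\to0$. By~\eqref{renewal}, the finite number $\limsup_{v\to0}\sup_x|h(x,v)-h_\Delta(x)|/e_m(x)$ is at most $e^{P(m)}$ times itself, so it is zero. This is the continuous extension.

Fix a small $\eps$. For $0<\re\zeta<s_*$ put
$$
\hat h_\zeta(x)=\int_{|v|<\eps}|v|^{-\zeta}h(x,v)\,dv,
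$$
which is a continuous function of $x$. We multiply~\eqref{renewal} by $|v|^{-\zeta}$ and integrate. In the term belonging to $z$ we substitute $v'=e^{-\psi(z)}v$. The resulting change in the domain of integration is bounded away from $v'=0$, so it contributes an entire function of $\zeta$ with Lipschitz values. We obtain
\begin{equation}\label{Mellin}
(\id-\cL_\zeta)\hat h_\zeta=\frac{c_m\,b}{m-\zeta}+\hat\Xi_\zeta,
\end{equation}
where $c_m>0$ and $\hat\Xi_\zeta$ is analytic for $\re\zeta<s_*+\frac14$ with values in $C^{1/4}$. For $0<\re\zeta<\kappa$ the operator $\id-\cL_\zeta$ is invertible both on $C^0$ and on $C^{1/4}$. So $\hat h_\zeta$ is obtained by applying the inverse on $C^{1/4}$ to the right side of~\eqref{Mellin}.

Suppose that $\kappa\le m$. We claim that $\id-\cL_{\kappa+it}$ is invertible on $C^{1/4}$ for real $t\ne0$. If not, then $1$ is an eigenvalue, with an eigenfunction $g$. From $|g|\le\cL_\kappa|g|$ it follows that $|g|$ is a multiple of $e_\kappa$, and then $\varphi=g/|g|$ satisfies $\varphi\circ T=e^{-it\psi}\varphi$. Comparing degrees, we find $(a-1)\deg\varphi=0$. So $\varphi$ has a continuous logarithm and $\psi$ is cohomologous to a constant. This contradicts $\sigma>0$. At $\zeta=\kappa$ the inverse has a simple pole with principal part
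$$
\frac{\pi_\kappa}{P'(\kappa)(\kappa-\zeta)},
$$
where $P'(\kappa)>0$ and $\pi_\kappa$ is the spectral projection onto $e_\kappa$, which is a positive operator.

In all cases, therefore, $\hat h_\zeta$ continues meromorphically across the line $\re\zeta=s_*$ and has no pole on this line other than $s_*$. The limit of $(s_*-\zeta)^{1+\iota}\hat h_\zeta$ at $s_*$ is a multiple $Dh_*$ of $h_*$. If $\kappa\ge m$, then $D>0$ because $b>0$. If $\kappa<m$, the bound $h\ge cd^{\kappa-m}$ gives $\hat h_\zeta\ge c/(\kappa-\zeta)$ for real $\zeta$ slightly smaller than $\kappa$, so again $D>0$. It remains to apply the Ikehara--Delange theorem to the image of the measure $f(x)\ind_{U_\eps}\mu$ under $d$.
\end{proof}

This proves part~(a). Write $U=U_\rho$, let $\mu_U$ be the conditional measure on $U$, and put $I_k=\ind_U\circ F^k$. By Lemma~\ref{lem.tail}, the pair $(x,d/\rho)$ converges in law under $\mu_U$ to $(X,e^{-E/s_*})$. For fixed $k$ we have $d(F^ky)=(1+O(\rho))e^{\psi_k(x)}d(y)$ on $U$. Since $E$ has no atoms and is independent of $X$, for every $J$
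\begin{equation}\label{finite}
(I_k)_{0\le k\le J}\ \longrightarrow\ \bigl(\ind_{\{\psi_k(X)<E/s_*\}}\bigr)_{0\le k\le J}
\qquad\text{in law under }\mu_U .
\end{equation}
As $\chi>0$, we have $\psi_k(X)\to\infty$ almost surely. So $Z$ is finite and $\sum_\ell\alpha_\ell=1$.

\subsection{Estimating the short returns}
By part~(a), $h\ind_U\le C\rho^{-s}\mu(U)\,d^{s-m}$. The function $d^{s-m}$ belongs to $\cB_s$, so~\eqref{gap} gives $L^kd^{s-m}\le C(h+\theta^kd^{s-m})$. Integration over $U$ yields
\begin{equation}\label{short}
\mu_U(I_k=1)\le C\bigl(\rho^{-s}\mu(U)+\theta^k\bigr)\le C(\rho^c+\theta^k)\qquad(k\ge1).
\end{equation}

Put $Z_J=I_0+\dots+I_J$. Suppose that $y\in U$ has $Z_J=\ell+1\geq2$ and makes no visit to $U$ at the times in $(J,2J]$. Then the point of its first return to $U$ has $Z_J=\ell$. The first return map preserves $\mu_U$, so by~\eqref{short}
$$
\mu_U(Z_J=\ell+1)\le\mu_U(Z_J=\ell)+C(J\rho^c+\theta^J).
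$$
Letting $\rho\to0$ and then $J\to\infty$ gives $\alpha_{\ell+1}\le\alpha_\ell$.

\subsection{Convergence to the compound Poisson distribution}
Fix $z\in(0,1)$ and put $A_N=\int z^{I_1+\dots+I_N}\,d\mu$. By invariance,
\begin{equation}\label{recursion}
A_N-A_{N+1}=(1-z)\int I_0\,z^{I_1+\dots+I_N}\,d\mu .
\end{equation}
Fix $J$, put $J'=\lceil\log^2\rho\rceil$, and let $N\ge J'$. The following estimates are uniform in $N$. By~\eqref{short}, omitting the terms $I_k$ with $J<k<J'$ changes the integral in~\eqref{recursion} by at most $C\mu(U)(\theta^J+J'\rho^c)$. Let
$$
g=I_0\,z^{I_1+\dots+I_J}=I_0\prod_{k=1}^J\bigl(1-(1-z)I_k\bigr).
$$
In this product we replace $\ind_U$ by a $\rho^{-2}$-Lipschitz function between $\ind_U$ and $\ind_{U_{\rho+\rho^2}}$, and call the result $\tilde g$. By part~(a), $\int|g-\tilde g|\,d\mu=o(\mu(U))$. Also $\|\tilde gh\|_s\le C_J\rho^{-2}$ and $\theta^{J'}\rho^{-2}=o(\mu(U))$. So~\eqref{gap} gives
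$$
\int g\,z^{I_{J'}+\dots+I_N}\,d\mu=A_{N-J'+1}\int g\,d\mu+o(\mu(U)).
$$
Finally $|A_{N-J'+1}-A_N|\le J'\mu(U)\to0$. By~\eqref{finite}, $\mu(U)^{-1}\int g\,d\mu$ tends to $\mathbb{E}z^{Z-1}$ when first $\rho\to0$ and then $J\to\infty$. As $J$ is arbitrary,
$$
A_{N+1}=\bigl(1-\mu(U)(1-z)\mathbb{E}z^{Z-1}\bigr)A_N+o(\mu(U))
$$
uniformly in $N\ge J'$. Since $A_{J'}\to1$, iteration up to $N=\lfloor t/\mu(U)\rfloor$ gives
$$
\int z^{\xi^t_\rho}\,d\mu\longrightarrow\exp\Bigl(-t(1-z)\sum_\ell\alpha_\ell z^{\ell-1}\Bigr).
$$
By~\eqref{lambda} this is the generating function of the compound Poisson distribution with parameters $\alpha_1t\lambda_\ell$. \qed

\section{Proof of Theorem 3}\label{proof3}

By~\eqref{finite} the limits~\eqref{laminar} exist, and $\beta_\ell=\mathbb{P}(Z'=\ell)$, where
$$
Z'=\min\{k\ge1:\psi_k(X)\ge E/s_*\}.
$$
By invariance, $\beta_\ell$ is non-increasing in $\ell$. From now on $\gamma\uparrow\gamma_c$, so that $\chi\downarrow0$.

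\subsection{The critical exponents}
We have $P(s)=-\chi s+\frac12\sigma^2s^2+O(s^3)$, with an error term that does not depend on $\gamma$. Hence $\kappa\sim2\chi/\sigma^2$. In particular $s_*=\kappa$, and $h_*/e_0\to1$ uniformly.

Let $H=\inf_{k\ge1}\psi_k$, which is finite almost everywhere. Then $H=\psi+\min(H,0)\circ T$, and so
$$
H_+=\psi+\min(H,0)\circ T-\min(H,0).
$$
Since $0\le H_+\le\max|\psi|$, the coboundary on the right is bounded, and truncation shows that its integral is zero. Thus $\int H_+\,d\nu=\chi$ and
$$
\alpha_1=\mathbb{P}\bigl(E\le\kappa H(X)\bigr)=\int\bigl(1-e^{-\kappa H_+}\bigr)h_*\sim\kappa\chi\sim2/N_\gamma .
$$

In Section~\ref{proof1} we saw that $\|h\|\le C_*\mu(K)$ and $h\ge c\mu(K)$, with constants independent of $\gamma$. We repeat the proof of Lemma~\ref{lem.bounds}(b) for $h/\mu(K)$, with $t=\frac12$ and $p=p_0-p_{1/2}$. The error terms in~\eqref{ps} are uniform for $\gamma$ near $\gamma_c$ and $s\in[0,\frac12]$, and $P(\frac12)$ is bounded away from $0$. So $\eps$ and $D$ can be chosen independently of $\gamma$, and $h\asymp\mu(K)d^{\kappa-m}$ on $M\setminus\Delta$, uniformly in $\gamma$. From $\int h=1$ we get $\mu(K)\asymp\kappa$. Hence $\int d(y)\,d\mu(y)\asymp\kappa\asymp\gamma_c-\gamma$. This proves~(a).

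\subsection{The clusters and the laminar phases}
By the invariance principle for $\log T'$~\cite{HK82}, the process $\chi\sigma^{-2}\psi_{\lfloor tN_\gamma\rfloor}(X)$ converges in law to $B_t+t$, where $B$ is a standard Brownian motion. In the same units the level $E/\kappa$ tends to $E/2$. Hence $Z'/N_\gamma$ converges in law to the first passage time $\mathcal{Z}'$ of $B_t+t$ through the independent level $E/2$.

Similarly, $Z/N_\gamma$ converges in law to the total time $\mathcal{Z}$ that $B_t+t$ spends below $E/2$. On a bounded time interval this follows from the invariance principle. Late times are negligible because
$$
\mathbb{P}\bigl(\psi_k(X)<E/\kappa\bigr)\le\mathbb{E}e^{-\kappa\psi_k(X)/2}=\int\cL_{\kappa/2}^ke_\kappa\le Ce^{kP(\kappa/2)},
$$
where $C$ is independent of $\gamma$ and $P(\kappa/2)\sim-1/(2N_\gamma)$.

Let $p>0$ and $\omega=\sqrt{1+2p}$. The first passage time of $B_t+t$ through a level $l>0$ has Laplace transform $e^{-l(\omega-1)}$ at $p$. The total time spent below the starting level has Laplace transform $2/(1+\omega)$. Indeed, by the Feynman--Kac formula the latter is $f(0)$, where $f$ is the $C^1$ function equal to $f(0)e^{(\omega-1)x}$ for $x<0$ and to $1-(1-f(0))e^{-2x}$ for $x>0$. Averaging over $l=E/2$ and using the strong Markov property, we find
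$$
\mathbb{E}e^{-p\mathcal{Z}'}=\frac2{1+\omega},\qquad\mathbb{E}e^{-p\mathcal{Z}}=\frac4{(1+\omega)^2}.
$$
On the other hand,
$$
\int_0^\infty e^{-pt}\Psi(t)\,dt=\frac1{p\sqrt{2\pi}}\int_0^\infty(1-e^{-pu})u^{-3/2}e^{-u/2}\,du=\frac{\omega-1}p=\frac2{1+\omega}.
$$
So $\mathcal{Z}'$ has density $\Psi$. As $\beta_\ell$ is monotone in $\ell$ and $\Psi$ is continuous, the convergence of $Z'/N_\gamma$ to $\mathcal{Z}'$ implies~(c). Finally, put $z=e^{-p/N_\gamma}$ in~\eqref{lambda} and use $\alpha_1\sim2/N_\gamma$. Then
$$
\mathbb{E}e^{-pY/N_\gamma}=1-\frac{1-z}{\alpha_1}\,\mathbb{E}z^{Z-1}
\longrightarrow1-\frac{2p}{(1+\omega)^2}=\frac2{1+\omega},
$$
which proves~(b). \qed

\section{Examples}\label{examples}

\subsection{A Blaschke product of degree two}
For $0<b<1$ let $T$ be the restriction of $\zeta\mapsto\zeta(\zeta-b)/(1-b\zeta)$ to the unit circle. It preserves Lebesgue measure, and
$$
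T'(x)=\frac{2-2b\cos x}{1-2b\cos x+b^2}>1,\qquad\int\log T'=\log\bigl(1+\sqrt{1-b^2}\bigr).
$$
The Lyapunov exponent differs from $\log2$, so $\sigma>0$. Thus~(A) holds for every $n$ once $q$ is large. Almost every orbit of the lattice converges to the diagonal if
$$
\gamma>\gamma_c=\frac{\sqrt{1-b^2}}{1+\sqrt{1-b^2}},
$$
and almost every orbit is dense otherwise.

\subsection{Two maps with sine coupling}
Let $n=2$, $q=1$ and $T(x)=a(x+b\sin x)$, with $0<b<1$ and $a$ a large integer. Then
$$
F(y_1,y_2)=\Bigl(T\bigl(y_1+\tfrac\gamma2\sin(y_2-y_1)\bigr),\ T\bigl(y_2+\tfrac\gamma2\sin(y_1-y_2)\bigr)\Bigr)
$$
satisfies~(B). The functions in~\eqref{Riemann} are convex, so their derivatives converge as well. As $a\to\infty$ we obtain
$$
a(1-\gamma_b)\longrightarrow\frac1{\sqrt{1-b^2}},\qquad
a(1-\gamma_c)\longrightarrow\frac2{1+\sqrt{1-b^2}}.
$$
For $\gamma<\gamma_b$ the invariant density is continuous. At $\gamma_b$ it has a logarithmic singularity on the diagonal. For $\gamma_b<\gamma<\gamma_c$ it is of order $|y_1-y_2|^{\kappa-1}$, where $\kappa$ decreases from $1$ to $0$. At $\gamma_c$ it ceases to be integrable, and for $\gamma>\gamma_c$ the two maps synchronise from almost every initial condition.

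\begin{thebibliography}{99}

\bibitem{AKYY92} J C Alexander, J A Yorke, Z You and I Kan: Riddled basins; Internat. J. Bifur. Chaos 2 (1992), 795--813.

\bibitem{ABS96} P Ashwin, J Buescu and I Stewart: From attractor to chaotic saddle: a tale of transverse instability; Nonlinearity 9 (1996), 703--737.

\bibitem{Bal00} V Baladi: {\em Positive Transfer Operators and Decay of Correlations}; World Scientific, 2000.

\bibitem{BS88} P Baxendale and D Stroock: Large deviations and stochastic flows of diffeomorphisms; Probab. Theory Related Fields 80 (1988), 169--215.

\bibitem{CC94} Z Coelho and P Collet: Asymptotic limit law for the close approach of two trajectories in expanding maps of the circle; Probab. Theory Related Fields 99 (1994), 237--250.

\bibitem{Del54} H Delange: G\'en\'eralisation du th\'eor\`eme de Ikehara; Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 213--242.

\bibitem{FGGV18} D Faranda, H Ghoudi, P Guiraud and S Vaienti: Extreme value theory for synchronization of coupled map lattices; Nonlinearity 31 (2018), 3326--3358.

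\bibitem{FPW07} G Filatrella, N F Pedersen and K Wiesenfeld: Generalized coupling in the Kuramoto model; Phys. Rev. E 75 (2007), 017201.

\bibitem{FY85} H Fujisaka and T Yamada: A new intermittency in coupled dynamical systems; Progr. Theoret. Phys. 74 (1985), 918--921.

\bibitem{Gol91} C M Goldie: Implicit renewal theory and tails of solutions of random equations; Ann. Appl. Probab. 1 (1991), 126--166.

\bibitem{GHL25} V P H Goverse, A J Homburg and J S W Lamb: Intermittent two-point dynamics at the transition to chaos for random circle endomorphisms; arXiv:2503.08244.

\bibitem{HRRV89} L de Haan, S Resnick, H Rootz\'en and C de Vries: Extremal behaviour of solutions to a stochastic difference equation with applications to ARCH processes; Stochastic Process. Appl. 32 (1989), 213--224.

\bibitem{HV09} N Haydn and S Vaienti: The compound Poisson distribution and return times in dynamical systems; Probab. Theory Related Fields 144 (2009), 517--542.

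\bibitem{HV20} N Haydn and S Vaienti: Limiting entry and return times distribution for arbitrary null sets; Comm. Math. Phys. 378 (2020), 149--184.

\bibitem{HPH94} J F Heagy, N Platt and S M Hammel: Characterization of on-off intermittency; Phys. Rev. E 49 (1994), 1140--1150.

\bibitem{Hen93} H Hennion: Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens; Proc. Amer. Math. Soc. 118 (1993), 627--634.

\bibitem{Hir93} M Hirata: Poisson law for Axiom A diffeomorphisms; Ergodic Theory Dynam. Systems 13 (1993), 533--556.

\bibitem{HK82} F Hofbauer and G Keller: Ergodic properties of invariant measures for piecewise monotonic transformations; Math. Z. 180 (1982), 119--140.

\bibitem{HR20} A J Homburg and V Rabodonandrianandraina: On-off intermittency and chaotic walks; Ergodic Theory Dynam. Systems 40 (2020), 1805--1842.

\bibitem{KKN92} G Keller, M K\"unzle and T Nowicki: Some phase transitions in coupled map lattices; Physica D 59 (1992), 39--51.

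\bibitem{KL09} G Keller and C Liverani: Rare events, escape rates and quasistationarity: some exact formulae; J. Stat. Phys. 135 (2009), 519--534.

\bibitem{Kes73} H Kesten: Random difference equations and renewal theory for products of random matrices; Acta Math. 131 (1973), 207--248.

\bibitem{Lal89} S Lalley: Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits; Acta Math. 163 (1989), 1--55.

\bibitem{LLWY17} T Li, W-W Lin, Y Wang and S-T Yau: Intermittent behaviors in weakly coupled map lattices; arXiv:1711.01457.

\bibitem{PP90} W Parry and M Pollicott: Zeta functions and the periodic orbit structure of hyperbolic dynamics; Ast\'erisque 187--188 (1990).

\bibitem{PG91} A Pikovsky and P Grassberger: Symmetry breaking bifurcation for coupled chaotic attractors; J. Phys. A 24 (1991), 4587--4597.

\bibitem{Pit91} B Pitskel: Poisson limit law for Markov chains; Ergodic Theory Dynam. Systems 11 (1991), 501--513.

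\bibitem{PST93} N Platt, E A Spiegel and C Tresser: On-off intermittency: a mechanism for bursting; Phys. Rev. Lett. 70 (1993), 279--282.

\bibitem{ZW25} J Zhang and Y Wang: Intermittent-synchronization in non-weakly coupled piecewise linear expanding map lattice: a geometric-combinatorics method; arXiv:2507.14646.

\end{thebibliography}

\end{document}
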